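\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\R{\mathbb{R}}
\def\H{{\mathcal H}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\SS{{\mathcal S}}
\def\A{{\mathfrak A}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\px{\partial_x}
\def\pxx{\partial_{xx}}
\def\tn{|\!|\!|}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Geometrically Exact Thermoelastic Beam]
{Global Attractors for the Geometrically \\ Exact Thermoelastic Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

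\begin{abstract}
We study the system
$$
\begin{cases}
\px r=\tau\\
\ptt r-\px\big(N\tau-\px(\px\varphi+\theta)\,\nu\big)=f\\
\pt\theta-\pxx\theta-\partial_{xt}\varphi=g
\end{cases}
$$
with $\tau=(\cos\varphi,\sin\varphi)$ and $\nu=(-\sin\varphi,\cos\varphi)$,
which governs planar motions of arbitrary amplitude of an inextensible
thermoelastic beam. There is no rotational inertia and no mechanical damping,
and the tension $N$ makes the problem critical in the energy space.
For a cantilever, we prove that every datum of finite energy generates a
unique global solution, which is strong for positive times.
For all time-independent loads, the semigroup has a global attractor of optimal regularity and
finite fractal dimension, and every solution converges to one of finitely many
equilibria. When both ends are supported, global well-posedness persists and
every energy sublevel has a finite-dimensional attractor, while the whole phase
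space need not have one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this paper is the system
\begin{equation}
\label{PROB}
\begin{cases}
\px r=\tau,\\
\ptt r-\px\big(N\tau-\px M\,\nu\big)=f,\\
\pt\theta-\pxx\theta-\partial_{xt}\varphi=g,
\end{cases}
\end{equation}
posed for $x\in(0,1)$ and $t>0$, where
$$\tau=(\cos\varphi,\sin\varphi),\qquad\nu=(-\sin\varphi,\cos\varphi),\qquad
M=\px\varphi+\theta.$$
The unknowns are $r(x,t)\in\R^2$ and the scalars $\varphi(x,t)$, $\theta(x,t)$, $N(x,t)$.
Initial values are prescribed for $r$, $\pt r$ and $\theta$.

System \eqref{PROB} combines the kinematics of Euler's elastica \cite{ANT} with the
thermal coupling of thin beams \cite{GNPP,LLS}. The curve $r$, parametrized by arclength,
is the axis of the beam and $\varphi$ is its tangent angle. The variable $\theta$ measures
the temperature gradient across the thickness, $M$ is the bending moment, and
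$$n=N\tau-\px M\,\nu$$
is the contact force. The tension $N$ obeys no constitutive law: it is the multiplier
of the constraint $|\px r|=1$. The load $f\in L^2(0,1)^2$ and the heat supply $g\in L^2(0,1)$
do not depend on time. Until the last section, the beam is clamped at $x=0$ and
carries a dead force $\beta\in\R^2$ at the free end $x=1$:
\begin{equation}
\label{BC}
\begin{cases}
r(0,t)=0,\quad\varphi(0,t)=0,\\
M(1,t)=0,\quad n(1,t)=\beta,\\
\theta(0,t)=\theta(1,t)=0.
\end{cases}
\end{equation}

If the slope is small, so that $\varphi\approx\px u$ for a vertical deflection $u$,
then \eqref{PROB} reduces to
$$
\ptt u+\partial_{xxxx}u+\pxx\theta-\px(N\px u)=f_2,\qquad
\pt\theta-\pxx\theta-\partial_{xxt}u=g.
$$
With $N$ replaced by the law $\beta_1+\|\px u\|^2_{L^2}$ of Woinowsky-Krieger \cite{W},
this is the extensible thermoelastic beam of Giorgi, Naso, Pata and Potomkin \cite{GNPP}.
They proved that heat conduction alone produces a regular
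global attractor of finite dimension; see also \cite{BUC}, and \cite{CL} for
von K\'arm\'an plates. In these models the nonlinearity is locally Lipschitz on the
energy space. We ask whether the conclusion survives when the
geometry is not approximated at all. This includes the cantilever, which
is outside the scope of the extensible theory.

Much less is known once the nonlinearity is stronger. For the full thermoelastic
von K\'arm\'an plate, the attractor of \cite{LMM} requires mechanical damping of the
in-plane motion. For quasilinear thermoelastic plates, \cite{LMS} gives weak solutions
and \cite{LW} gives global strong solutions for small data.
For exact rods, global existence with large data is known in the presence of rotational inertia,
which makes the equations hyperbolic: see Caflisch and Maddocks \cite{CM} and
Koiso \cite{KOI}, and Antman and Seidman \cite{AS} for viscoelastic rods.
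Without rotational inertia, Burchard and Thomas \cite{BT} constructed
smooth motions of a closed elastica locally in time. Deliyianni and Webster \cite{DW}
treated a small-slope truncation of the inextensible cantilever with
Kelvin--Voigt damping, obtaining smooth local solutions and global
solutions for small data. We are not aware of a global well-posedness theorem
for large motions of an inextensible beam having translational but no rotational inertia.

The obstacle is the tension. It is quadratic in the angular velocity, and on bounded
sets of the energy space it is as strong as the linear part of the equations
(Remark~\ref{CRIT}). The problem is thus energy-critical, and the energy identity
controls only the temperature gradient. Our results are the following.
\begin{itemize}
\item[(i)] Problem \eqref{PROB}-\eqref{BC} is globally well posed in the energy space,
with no restriction on the size of data and loads. Solutions are strong for $t>0$.
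\item[(ii)] The semigroup has a global attractor of optimal regularity and finite
fractal dimension.
\item[(iii)] For every choice of $\beta,f,g$ there are finitely many equilibria, and each solution
converges to one of them.
\item[(iv)] Statement (i) holds also when both ends are hinged or clamped at a distance in $(0,1)$, and (ii) then holds on
each energy sublevel. In contrast with \cite{GNPP}, the hinged beam need not have
a global attractor on the whole phase space.
\end{itemize}

The main step is a space-time bound on the mechanical variables in terms of the energy.
It comes from a pointwise identity, \eqref{KEY} below, in which the critical terms
cancel exactly, and from an interpolation inequality that needs no boundary conditions.
The identity plays the role of the thermoelastic multipliers of \cite{AL,GNPP}.
The passage from this bound to regularity follows the pattern of the
two-dimensional Navier--Stokes equations \cite{TEM}.
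We do not treat the elastica without dissipation. Also, our absorbing set comes from the
gradient structure, so its entering times are not explicit, unlike those of \cite{GNPP}.

\subsection*{Plan of the paper}
Section~2 eliminates the constraint and states the well-posedness theorem.
The space-time bound is proved in Section~3. The results on the attractor are stated
in Section~4, and the remaining proofs occupy Section~5. Section~6 deals with supported ends.

\section{The Abstract Problem}

\subsection{Notation}
We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the inner product and the norm of $H=L^2(0,1)$,
and $\|\cdot\|_s$, $\|\cdot\|_\infty$ for the norms of $H^s=H^s(0,1)$ and $L^\infty(0,1)$.
The same symbols serve for vector-valued functions. We put $\R^+=[0,\infty)$ and
$$\H=H\times H\times H,\qquad V=\{\psi\in H^1:\psi(1)=0\}.$$
The constants $C,c>0$ may depend on $\beta$, $\|f\|$, $\|g\|$ and on the parameters named in
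the statement being proved.

\subsection{Formulation of the problem}
Introduce the curvature, the angular velocity and the components of the velocity,
$$\kappa=\px\varphi,\qquad\omega=\pt\varphi,\qquad v=\pt r=\alpha\tau+y\nu.$$
The relations $\px v=\omega\nu$ and $v(0)=0$ amount to $y(0)=0$ and
\begin{equation}
\label{KIN}
\alpha(x)=\int_0^x\kappa y\,\d x',\qquad\omega=\px y+\alpha\kappa.
\end{equation}
Taking the normal component of the equation of motion, we get
\begin{equation}
\label{NORMAL}
\begin{cases}
\pt\kappa=\px\omega,\\
\pt y=-\pxx M+N\kappa-\alpha\omega+f\cdot\nu,\\
\pt\theta=\pxx\theta+\px\omega+g,
\end{cases}
\end{equation}
while the tangential component reads
\begin{equation}
\label{TANG}
\pt\alpha-y\omega=\px N+\kappa\px M+f\cdot\tau.
\end{equation}
By \eqref{KIN} and \eqref{NORMAL}, for $\psi\in V$ we have
$$\l\pt\alpha-y\omega,\px\psi\r=\l\omega\px y-\kappa\pt y,\psi\r
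=\l\omega^2+\kappa\pxx M-\kappa^2N-\kappa f\cdot\nu,\psi\r.$$
Since $\px V=H$, equation \eqref{TANG} is therefore equivalent to
\begin{equation}
\label{TENS}
\begin{aligned}
\l\px N,\px\psi\r+\l\kappa^2N,\psi\r
&=\l\omega^2-\px\kappa\,\px M-\kappa f\cdot\nu,\psi\r\\
&\quad-\l2\kappa\px M+f\cdot\tau,\px\psi\r+\big[\kappa\,\px M\,\psi\big]_0^1
\end{aligned}
\end{equation}
for all $\psi\in V$. Together with $N(1)=\beta\cdot\tau(1)$, this coercive problem
determines $N\in H^1$ in terms of $\kappa,y,\theta$.

To make the condition $\px M(1)=-\beta\cdot\nu(1)$ homogeneous, set
$$\eta=\theta+(x^2-x)\,\beta\cdot\nu(1),\qquad z=(\kappa,y,\eta).$$
From now on $\varphi=\int_0^x\kappa$, $r=\int_0^x\tau$, and $\alpha,\omega,v,\theta,M,N$
are regarded as functions of $z$. The map $z\mapsto(r,v,\theta)$ identifies $\H$ with the set of
all states of finite energy, that is, of all $(r,v,\theta)\in (H^2)^2\times H^2_{\vphantom1}{}^{\!\!\!\vphantom2}\!\!$\kern0pt
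\unskip\relax
with square integrable velocity and temperature such that
$$r(0)=0,\quad\px r(0)=(1,0),\quad|\px r|=1,\quad
\l v,\px(\psi\tau)\r=0\quad\forall\psi\in V.$$
Here and below, a state is measured by the norm $\|r\|_2+\|v\|+\|\theta\|$, and the identification
is bi-Lipschitz on bounded sets. The last condition is the weak form of $\px v\cdot\tau=0$
and $v(0)\cdot\tau(0)=0$.

Define the linear operator
$$Az=z-\big(\pxx y,\,-\pxx(\kappa+\eta),\,\pxx\eta+\pxx y\big),$$
whose domain $\D(A)$ consists of all $z\in H^2\times H^2\times H^2$ with
$$y(0)=\px y(0)=\eta(0)=\eta(1)=(\kappa+\eta)(1)=\px(\kappa+\eta)(1)=0,$$
and the nonlinearity
$$
\F(z)=z+\begin{pmatrix}
\px(\alpha\kappa)\\
N\kappa-\alpha\omega+f\cdot\nu+2\beta\cdot\nu(1)\\
\px(\alpha\kappa)+g-2\beta\cdot\nu(1)-(x^2-x)\,\omega(1)\,\beta\cdot\tau(1)
\end{pmatrix}.
$$
Then \eqref{PROB}-\eqref{BC} becomes
\begin{equation}
\label{BASE}
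\pt z+Az=\F(z).
\end{equation}
A \emph{strong solution} on a compact interval $I$ is a function
$z\in L^2(I,\D(A))\cap H^1(I,\H)$ satisfying \eqref{BASE} almost everywhere.
For such a $z$, the condition $\px y(0)=0$ gives $\pt\varphi=\omega$, hence $\pt r=v$, and
the steps above can be reversed. Thus \eqref{PROB}-\eqref{BC} holds almost everywhere.
A \emph{solution} is a function $z\in\C(\R^+,\H)$ which is a strong solution on
every compact subinterval of $(0,\infty)$.

\begin{theorem}
\label{EU}
For every $z_0\in\H$, there is a unique solution $z(t)=S(t)z_0$ with $z(0)=z_0$.
Given $R\geq0$ and $\delta>0$, the solutions with $\|z_0\|\leq R$ satisfy
\begin{align}
\label{EU1}
\sup_{t\geq0}\Big\{\|z(t)\|^2+\int_t^{t+1}\|z(t')\|_1^2\,\d t'\Big\}&\leq C(R),\\
\label{EU2}
\sup_{t\geq\delta}\big\{\|z(t)\|_2+\|\pt z(t)\|\big\}&\leq C(R,\delta),
\end{align}
and the difference $\bar z$ of two of them satisfies, with $C=C(R)$,
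\begin{equation}
\label{EU3}
\|\bar z(t)\|\leq C\e^{Ct}\|\bar z(0)\|,\quad\forall t\geq0.
\end{equation}
\end{theorem}

In particular, $S(t)$ is a strongly continuous semigroup on $\H$. The theorem is proved in Section~5.

\subsection{The nonlinearity and the energy}
We set
$$\Gamma(z)=1+\|z\|_1^2+\big(1+\|z\|_\infty\big)\|\px z\|_\infty.$$

\begin{lemma}
\label{NL}
The map $\F:(H^{7/4})^3\to\H$ is real analytic. If $\|z\|\leq R$, then
\begin{equation}
\label{NL1}
\|N\|_1+\|\F(z)\|\leq C\,\Gamma(z).
\end{equation}
If $\|z_1\|,\|z_2\|\leq R$ and $\bar z=z_1-z_2$, then
\begin{equation}
\label{NL2}
\begin{aligned}
\|\F(z_1)-\F(z_2)\|\leq C\sum_{i=1,2}\Big\{&\Gamma(z_i)\|\bar z\|+(1+\|z_i\|_1)\|\bar z\|_1\\
&+(1+\|z_i\|_\infty)\|\px\bar z\|_\infty+\|\px z_i\|_\infty\|\bar z\|_\infty\Big\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
On the ball of radius $R$ of $\H$, the maps $z\mapsto\tau,\nu,\alpha\in L^\infty$ are bounded
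and Lipschitz. Hence $\|\omega\|+\|\px M\|\leq C(1+\|z\|_1)$. Since $H^1\subset L^\infty$, the
integrals on the right of \eqref{TENS} are at most $C(1+\|z\|_1^2)\|\psi\|_1$, and the boundary term is
at most $C\|z\|_\infty(1+\|\px z\|_\infty)\|\psi\|_1$. Coercivity gives the bound on $N$.
The bound on $\F$ follows from $\|N\kappa\|\leq CR\|N\|_1$, from
$\px(\alpha\kappa)=\kappa^2y+\alpha\px\kappa$, and from $|\omega(1)|\leq\|\px z\|_\infty+C\|z\|_1$.

For \eqref{NL2}, we subtract the products one factor at a time and use the same bounds.
The equation for $N_1-N_2$ contains the further term
$$|\l(\kappa_1^2-\kappa_2^2)N_2,\psi\r|\leq C\,\Gamma(z_2)\|\bar z\|\|\psi\|_1.$$
Finally, $\F$ is built from bounded multilinear maps, from $\sin$ and $\cos$ acting on the algebra $H^1$,
and from the inversion of a coercive form depending polynomially on $\kappa$. So it is analytic.
\end{proof}

\begin{remark}
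\label{CRIT}
The term $N\kappa$ is not of lower order. Take $\beta=0$, $f=0$, a nonzero $\chi\in\C_{\rm cpt}^\infty(0,1)$,
and the sequence $z_k=(\chi,\chi\sin kx,0)$, which is bounded in $\H$. By \eqref{TENS}, $N/k^2$ converges to the
solution of $-\pxx N+\chi^2N=\chi^2/2$ with $\px N(0)=N(1)=0$, which is positive on $[0,1)$.
Thus $\|\F(z_k)\|$ and $\|Az_k\|$ both grow like $k^2$.
\end{remark}

Let $\theta_g\in H^2\cap H^1_0$ solve $-\pxx\theta_g=g$, and define
$$\L(z)=\frac12\big(\|v\|^2+\|\kappa+\theta_g\|^2+\|\theta-\theta_g\|^2\big)-\l f,r\r-\beta\cdot r(1).$$
As $|r|\leq1$ and $\|v\|^2=\|\alpha\|^2+\|y\|^2$,
\begin{equation}
\label{CTRL}
c\|z\|^2-C\leq\L(z)\leq C(1+\|z\|^4).
\end{equation}
Along a strong solution,
$$\l\px n,v\r=\beta\cdot v(1)+\l\px M,\omega\r=\beta\cdot v(1)-\l M,\pt\kappa\r.$$
Multiplying the equation of motion by $v$ and the heat equation by $\theta-\theta_g$, we obtain the
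\emph{energy identity}
\begin{equation}
\label{E}
\ddt\L(z)+\|\px(\theta-\theta_g)\|^2=0.
\end{equation}

\section{The Dissipation Integral}

\noindent
Identity \eqref{E} bounds the temperature in $L^2(0,T;H^1)$. We show here that
the curvature and the velocity obey the same bound, however large the energy is.

\begin{theorem}
\label{DISS}
Let $0<T_0\leq T\leq1$, and let $z$ be a strong solution on $[0,T]$ with $\|z(0)\|\leq R$. Then
$$\sup_{t\in[0,T]}\|z(t)\|^2+\int_0^T\|z(t)\|_1^2\,\d t\leq C(R,T_0).$$
\end{theorem}

Put $Q=(0,1)\times(0,T)$, denote by $\|\cdot\|_Q$ the norm of $L^2(Q)$, and let
$$[u]_x=\|u\|_{L^2(0,T;H^2)},\qquad[u]_t=\|u\|_{H^1(0,T;H)}.$$
For compactly supported functions, $\iint\pxx u\,\pt w=-\iint\pt u\,\pxx w$.
The next lemma retains a fraction of this exchange of derivatives with no conditions on $\partial Q$.

\begin{lemma}
\label{SWAP}
For $T\in[T_0,1]$ and $u,w\in L^2(0,T;H^2)\cap H^1(0,T;H)$,
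$$\Big|\iint_Q\pxx u\,\pt w\Big|\leq C(T_0)\,[u]_x^{7/8}[u]_t^{1/8}\,[w]_t^{7/8}[w]_x^{1/8}.$$
\end{lemma}

\begin{proof}
Extend $u$ and $w$ to $\R^2$ by reflections and cut-offs, first in $x$ and then in $t$.
This increases each of the norms $[\cdot]_x$ and $[\cdot]_t$ by at most a factor $C(T_0)$.
Let $(\xi,\sigma)$ be the Fourier variables, write $\l\xi\r=(1+\xi^2)^{1/2}$, and consider the Hilbert space
$X=H^{-1/4}(\R_x)\otimes H^{1/8}(\R_t)$ and its dual $X'$. Since
$$\xi^4\l\xi\r^{-1/2}\l\sigma\r^{1/4}\leq\big(\l\xi\r^4\big)^{7/8}\big(\l\sigma\r^2\big)^{1/8},\qquad
\sigma^2\l\xi\r^{1/2}\l\sigma\r^{-1/4}\leq\big(\l\sigma\r^2\big)^{7/8}\big(\l\xi\r^4\big)^{1/8},$$
the H\"older inequality gives
$$\|\pxx u\|_X\leq C[u]_x^{7/8}[u]_t^{1/8},\qquad\|\pt w\|_{X'}\leq C[w]_t^{7/8}[w]_x^{1/8}.$$
Multiplication by the characteristic function of an interval is bounded on $H^s(\R)$ for $|s|<1/2$,
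uniformly with respect to the interval \cite{STR}. Hence multiplication by $\mathbf 1_Q$ is bounded on $X$,
and we conclude by pairing $\mathbf 1_Q\,\pxx u$ with $\pt w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISS}]
By \eqref{CTRL} and \eqref{E},
\begin{equation}
\label{BOUND}
\sup_{t\in[0,T]}\|z(t)\|+\|\px\theta\|_Q\leq C.
\end{equation}
In particular $|\alpha|\leq C$. In view of \eqref{KIN}, it suffices to bound the finite quantity
$$\I=\big(1+\|\px\kappa\|_Q^2+\|\omega\|_Q^2\big)^{1/2}.$$

\smallskip\noindent
\emph{Step 1: the cancellation.}
Consider the momentum of the portion $[x,1]$ of the beam, and its components in the moving frame,
$$p=\int_x^1v\,\d x'=b\tau+a\nu.$$
Then
\begin{equation}
\label{MOM}
|p|\leq C,\qquad\px p=-v,\qquad\pt p=F-n,
\end{equation}
where $F=\beta+\int_x^1f$ is bounded. As $\pt\nu=-\omega\tau$, the last relation gives
\begin{equation}
\label{AT}
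\pt a=\px\kappa-b\,\omega+h_1,\qquad h_1=\px\theta+F\cdot\nu.
\end{equation}
The tension has dropped out. From $\px p=-v$ we get
$$\px a=-y-b\kappa,\qquad\px b=-\alpha+a\kappa,$$
and so, by \eqref{KIN},
\begin{equation}
\label{AXX}
\pxx a=-\omega-b\,\px\kappa+h_2,\qquad h_2=2\alpha\kappa-a\kappa^2.
\end{equation}
By \eqref{BOUND} and the inequality $\|\kappa\|_\infty^2\leq C\|\kappa\|\|\kappa\|_1$,
$$\|h_1\|_Q\leq C,\qquad\|h_2\|_Q\leq C\I^{1/2}.$$
Consequently,
\begin{equation}
\label{AA}
[a]_x+[a]_t\leq C\I.
\end{equation}
The terms containing $b$ in \eqref{AT} and \eqref{AXX} are of top order, and $b$ is not small.
But they cancel in the combination
\begin{equation}
\label{KEY}
\pxx\varphi\,\pt a-\pt\varphi\,\pxx a=|\px\kappa|^2+\omega^2+h_1\px\kappa-h_2\,\omega.
\end{equation}
Integrating over $Q$, we find
\begin{equation}
\label{II}
\I^2\leq C\I^{3/2}+\Big|\iint_Q\pxx\varphi\,\pt a\Big|+\Big|\iint_Q\pxx a\,\pt\varphi\Big|.
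\end{equation}

\smallskip\noindent
\emph{Step 2: splitting of the angle.}
Write $\varphi=\mu+\rho$, where $\mu$ is defined by
$$\pt\mu=-\px\theta-\int_0^xg\,\d x',\qquad\mu(x,0)=\int_0^x(\kappa-\theta)(x',0)\,\d x'.$$
The heat equation says that $\pt(\kappa-\theta)=-\pxx\theta-g$. Therefore
$$\px\mu=\kappa-\theta,\qquad\px\rho=\theta.$$
By \eqref{BOUND}, the thermal dissipation controls the time derivative of $\mu$ and the space derivatives of $\rho$:
$$[\mu]_t+[\rho]_x\leq C,\qquad[\mu]_x+[\rho]_t\leq C\I.$$
From \eqref{AA} and the Cauchy--Schwarz inequality,
$$\Big|\iint_Q\pxx\rho\,\pt a\Big|+\Big|\iint_Q\pxx a\,\pt\mu\Big|\leq C\I.$$
Lemma~\ref{SWAP}, applied to the pairs $(\mu,a)$ and $(a,\rho)$, yields
$$\Big|\iint_Q\pxx\mu\,\pt a\Big|+\Big|\iint_Q\pxx a\,\pt\rho\Big|\leq C\I^{15/8}.$$
Thus \eqref{II} becomes $\I^2\leq C\I^{15/8}$, and $\I\leq C$.
\end{proof}

\begin{remark}
\label{FREE}
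The boundary conditions have entered only through \eqref{BOUND} and the existence of a field $p$
satisfying \eqref{MOM}.
\end{remark}

\section{The Global Attractor}

\noindent
A global attractor is a compact set $\A\subset\H$ such that $S(t)\A=\A$ for $t\geq0$ and
the Hausdorff semidistance from $S(t)B$ to $\A$ tends to zero for every bounded $B\subset\H$
(see \cite{HAL,TEM}).

\begin{theorem}
\label{MAIN}
For all $\beta\in\R^2$, $f\in H\times H$ and $g\in H$, the semigroup $S(t)$ has a connected global attractor $\A$.
It is bounded in $\D(A)$ and has finite fractal dimension in $\H$.
\end{theorem}

In the original variables, $r$ is bounded in $H^4$, and $\pt r$ and $\theta$ are bounded in $H^2$, on the attractor.
This cannot be improved for general $f$ and $g$, as the equilibria already show.

We turn to the structure of $\A$. The set $\SS$ of stationary points consists of the states with
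$v=0$, $\theta=\theta_g$ and
\begin{equation}
\label{STAT}
\px(\px\varphi+\theta_g)+F\cdot\nu=0,\qquad\varphi(0)=\px\varphi(1)=0,
\end{equation}
where again $F=\beta+\int_x^1f$. These are the elasticae under the given loads.

\begin{theorem}
\label{CONV}
The set $\SS$ is finite and nonempty. Every solution converges, as $t\to\infty$, to a single element of $\SS$,
in the norm $\|\cdot\|_s$ for each $s<2$. The attractor is the union of $\SS$ and of the complete
trajectories joining two points of $\SS$.
\end{theorem}

\begin{remark}
Let $f=0$, $g=0$ and $\beta=(-\lambda,0)$ with $0\leq\lambda\leq\pi^2/4$, that is, the compression does not exceed
Euler's load. Then \eqref{STAT} gives $\|\px\varphi\|^2=\lambda\l\varphi,\sin\varphi\r$, which forces $\varphi=0$ by
the Poincar\'e inequality. So $\A$ is the straight configuration at rest.
\end{remark}

\begin{proposition}
\label{BACK}
Each map $S(t)$ is injective on $\H$. In particular, $S(t)$ extends to a group on $\A$.
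\end{proposition}

\section{Proofs of the Results}

\subsection{The linear problem}
Analyticity of thermoelastic semigroups is well known under many boundary conditions \cite{LT,LR}.
We include a short proof for ours, by the frequency domain method of \cite{LZ}.

\begin{lemma}
\label{ANA}
The operator $-A$ generates an analytic, exponentially stable semigroup of contractions on $\H$,
and $\|Az\|$ is equivalent to $\|z\|_2$ on $\D(A)$.
\end{lemma}

\begin{proof}
We complexify $\H$. On $\D(A)$ we have $\l\pxx(\kappa+\eta),y\r=\l\kappa+\eta,\pxx y\r$, whence
$${\rm Re}\,\l Az,z\r=\|z\|^2+\|\px\eta\|^2.$$
Since $Az-z$ determines $\pxx z$, the equivalence of norms follows. For ${\rm Re}\,\lambda\geq0$, the equation
$(\lambda+A)z=h$ is a linear differential system of order six with six boundary conditions.
It has at most one solution, hence exactly one. So $-A$ generates a semigroup of norm at most $\e^{-t}$.

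This semigroup is analytic if $|\lambda|\,\|({\rm i}\lambda+A)^{-1}\|$ is bounded for $\lambda\in\R$.
If it is not, there are sequences (we omit the index) with $|\lambda|\,\|z\|=1$ and $h=({\rm i}\lambda+A)z\to0$.
Then $\|z\|\leq\|h\|\to0$, so $|\lambda|\to\infty$, and $\|z\|_2\leq C$. By interpolation,
$$\|z\|_1\leq C|\lambda|^{-1/2},\qquad\|z\|_\infty\leq C|\lambda|^{-3/4}.$$
Moreover $\|\px\eta\|^2\leq\|h\|\|z\|$, and so
$$\|\px\eta\|=o(|\lambda|^{-1/2}),\qquad\|\px\eta\|_\infty=o(|\lambda|^{-1/4}).$$
Up to terms vanishing in $H$,
$${\rm i}\lambda\eta=\pxx(\eta+y),\qquad{\rm i}\lambda(\kappa-\eta)=-\pxx\eta,\qquad
{\rm i}\lambda y=-\pxx(\kappa+\eta).$$
We multiply by $\lambda\eta$, $\lambda(\kappa-\eta)$ and $\lambda y$, respectively, and integrate by parts. This gives, in turn,
\begin{align*}
\lambda^2\|\eta\|^2&\leq C|\lambda|\,\|\px\eta\|\|z\|_1+o(1)\to0,\\
\lambda^2\|\kappa-\eta\|^2&\leq C|\lambda|\big(\|\px\eta\|\|z\|_1+\|\px\eta\|_\infty\|z\|_\infty\big)+o(1)\to0,\\
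\lambda^2\|y\|^2&\leq|\lambda|\,\|\kappa+\eta\|\|\pxx y\|+o(1)\to0,
\end{align*}
against $|\lambda|\,\|z\|=1$.
\end{proof}

Let $\H^s=\D(A^{s/2})$. We use three classical facts, valid because $A$ is m-accretive and invertible on a Hilbert space and
$\e^{-tA}$ is analytic.
\begin{itemize}
\item[(a)] For $0<s<2$, $\H^s=[\H,\D(A)]_{s/2}$ (see \cite[Ch.~6, 7]{HAA}). The boundary conditions decouple in the variables
$(\kappa+\eta,y,\eta)$. So, by \cite{GRI}, $\|A^{s/2}z\|$ is equivalent to $\|z\|_s$ on $\H^s$ for $s=\frac14,1,\frac74$.
\item[(b)] McIntosh's square function estimate holds (see \cite[Ch.~7]{HAA}):
$$\int_0^\infty t^{s-1}\|A^{s/2}\e^{-tA}z\|^2\,\d t\leq C\|z\|^2,\quad s>0.$$
\item[(c)] Maximal $L^2$-regularity holds \cite{DS}: if $z(t_0)\in\H^1$ and $G\in L^2(t_0,t_1;\H)$, the mild solution of
$\pt z+Az=G$ belongs to $L^2(t_0,t_1;\D(A))\cap H^1(t_0,t_1;\H)$, and
\begin{equation}
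\label{MAXREG}
\|z(t_1)\|_1^2+\int_{t_0}^{t_1}\|z\|_2^2\,\d t\leq C\|z(t_0)\|_1^2+C\int_{t_0}^{t_1}\|G\|^2\,\d t.
\end{equation}
\end{itemize}

The boundary term in \eqref{TENS} is critical too, and we measure it in the Lorentz spaces $L^{q,2}$ \cite{HUN}.
For an interval $I$, let
$$\tn z\tn_I=\|z\|_{L^2(I,H^1)}+\|z\|_{L^{4,2}(I,L^\infty)}+\|\px z\|_{L^{4/3,2}(I,L^\infty)}.$$

\begin{lemma}
\label{LOR}
Let $z$ be the mild solution of $\pt z+Az=G$ on $I=[t_0,t_1]$, and let $K=\|z(t_0)\|+\int_I\|G\|\,\d t$. Then
$$\sup_I\|z\|+\tn z\tn_I\leq CK,\qquad\tn z\tn_I\leq C\|z\|_{L^2(I,H^1)}^{1/3}K^{2/3},$$
with $C$ independent of $I$.
\end{lemma}

\begin{proof}
Clearly $\|z\|\leq K$. Let $s\in\{\frac14,1,\frac74\}$. For $z_0\in\H$, the function $t\mapsto\|A^{s/2}\e^{-tA}z_0\|$ is nonincreasing.
Thus the integral in (b) is the square of its $L^{2/s,2}$ quasinorm. Since $2/s>1$, this quasinorm is equivalent to a
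translation invariant norm. The Duhamel formula and the Minkowski inequality then give
$$\|z\|_{L^{2/s,2}(I,H^s)}\leq CK.$$
It remains to use the Agmon inequalities
$$\|z\|_\infty\leq C\|z\|_1^{1/3}\|z\|_{1/4}^{2/3},\qquad
\|\px z\|_\infty\leq C\|z\|_1^{1/3}\|z\|_{7/4}^{2/3}$$
and the H\"older inequality in Lorentz spaces, noting that
$\frac13\cdot\frac12+\frac23\cdot\frac18=\frac14$ and $\frac13\cdot\frac12+\frac23\cdot\frac78=\frac34$.
\end{proof}

\subsection{Continuous dependence and smoothing}
In this subsection we consider strong solutions on $[0,T]$, with $T\leq1$, such that
\begin{equation}
\label{HYP}
\sup_{[0,T]}\|z\|\leq R,\qquad\int_0^T\|z\|_1^2\,\d t\leq R.
\end{equation}

\begin{lemma}
\label{LIP}
The difference $\bar z=z_1-z_2$ of two such solutions satisfies
$$\sup_{[0,T]}\|\bar z\|+\|\bar z\|_{L^2(0,T;H^1)}\leq C(R)\|\bar z(0)\|.$$
\end{lemma}

\begin{proof}
Given $\eps\in(0,1)$, divide $[0,T]$ into at most $1+(1+2R)\eps^{-2}$ intervals $I=[t_0,t_1]$ with
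$$\int_I\big(1+\|z_1\|_1^2+\|z_2\|_1^2\big)\d t\leq\eps^2.$$
The product of a function in $L^{4,2}$ and one in $L^{4/3,2}$ is integrable, and the constant $1$ has norm
$C|I|^{1/4}$ in $L^{4,2}(I)$. Hence, on every subinterval $J\subset I$,
\begin{equation}
\label{GAM}
\int_J\Gamma(z_i)\,\d t\leq C\big(\eps+\tn z_i\tn_J^2\big).
\end{equation}
By \eqref{NL1} and Lemma~\ref{LOR}, the continuous function
$K_i(t)=\|z_i(t_0)\|+\int_{t_0}^t\|\F(z_i)\|\,\d t'$ satisfies
$$K_i(t)\leq R+C\eps+C\eps^{2/3}K_i(t)^{4/3},\quad t\in I.$$
If $\eps$ is small in terms of $R$, then $K_i$ cannot reach the value $R+1$.
Lemma~\ref{LOR} now yields $\tn z_i\tn_I\leq C\eps^{1/3}$. We insert this and \eqref{GAM} into \eqref{NL2} to get
$$\int_I\|\F(z_1)-\F(z_2)\|\,\d t\leq C\eps^{1/3}\Big(\sup_I\|\bar z\|+\tn\bar z\tn_I\Big).$$
Apply Lemma~\ref{LOR} to $\bar z$, and fix $\eps=\eps(R)$ so small that this term is absorbed. We obtain
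$\sup_I\|\bar z\|+\tn\bar z\tn_I\leq C\|\bar z(t_0)\|$, and we iterate over the intervals.
\end{proof}

\begin{lemma}
\label{SMOOTH}
For $0<\delta\leq T$, such a solution satisfies
$$\sup_{[\delta,T]}\big\{\|z\|_2+\|\pt z\|\big\}\leq C(R,\delta).$$
\end{lemma}

\begin{proof}
Let $\Lambda=1+\|z\|_1^2$. Since $\|z\|\leq R$, interpolation gives
$$\|z\|_1\leq C\|z\|_2^{1/2},\qquad\|z\|_\infty\leq C\|z\|_1^{1/2},\qquad
\|\px z\|_\infty\leq C\|z\|_1^{1/2}\|z\|_2^{1/2}.$$
By \eqref{NL1}, for every $\eps>0$,
$$\|\F(z)\|^2\leq C\Lambda\big(1+\|z\|_2\big)\leq\eps\|z\|_2^2+C_\eps\Lambda^2.$$
For $\eps$ small, \eqref{MAXREG} entails
$$\Lambda(t)\leq C\Lambda(t_0)+C\int_{t_0}^t\Lambda^2\,\d t',\quad0\leq t_0\leq t\leq T.$$
As $\int_0^T\Lambda\leq1+R$, the Gronwall lemma gives $\Lambda(t)\leq C\Lambda(t_0)$. Averaging over $t_0\in(0,t)$,
we conclude that $\Lambda(t)\leq C/t$.

Thus, for $t\geq t_0=\delta/4$, we have $\|\F(z)\|\leq C(1+\|z\|_{7/4})$, and the Duhamel formula yields
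$$\|z(t)\|_{7/4}\leq C(t-t_0)^{-3/8}+C\int_{t_0}^t(t-t')^{-7/8}\big(1+\|z(t')\|_{7/4}\big)\d t'.$$
By the singular Gronwall lemma \cite[Lemma 7.1.1]{HEN}, $z$ is bounded in $\H^{7/4}$ on $[\delta/2,T]$.
So $\F(z)$ is bounded there, and $z$ is H\"older continuous in $\H^{7/4}$ on $[3\delta/4,T]$.
By \eqref{NL2}, $\F(z)$ is H\"older continuous in $\H$ on the same interval. This bounds
$Az$ and $\pt z$ on $[\delta,T]$ (see \cite[\S3.2, \S3.5]{HEN}). All the constants depend only on $R$ and $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{EU}}
First let $z_0\in\H^{7/4}$. By Lemma~\ref{NL}, $\F:\H^{7/4}\to\H$ is Lipschitz on bounded sets.
Hence \cite[\S3.3]{HEN} there is a maximal mild solution $z\in\C([0,T_*),\H^{7/4})$, and
$\|z\|_{7/4}$ is unbounded if $T_*<\infty$. By (c), $z$ is a strong solution on every $[0,T]$ with $T<T_*$.

Suppose that $T_*<\infty$. After a translation in time we may assume $T_*\leq1$. Theorem~\ref{DISS} with $T_0=T_*/2$ gives
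\eqref{HYP} uniformly as $T\uparrow T_*$. Then Lemma~\ref{SMOOTH} bounds $\|z\|_2$ on $[T_*/2,T_*)$, a contradiction.
So $z$ is global. By \eqref{CTRL} and \eqref{E}, $\sup_{t\geq0}\|z(t)\|$ is bounded in terms of $\|z_0\|$.
Applying Theorem~\ref{DISS}, Lemma~\ref{SMOOTH} and Lemma~\ref{LIP} on intervals of unit length, we obtain
\eqref{EU1}, \eqref{EU2} and \eqref{EU3}.

Now let $z_0\in\H$, and approximate it by data in $\H^{7/4}$. By \eqref{EU3}, the corresponding solutions converge in
$\C([0,T],\H)$ for every $T$. By \eqref{EU2} and interpolation, they converge in $\C([\delta,T],\H^{7/4})$ for every $\delta>0$.
The limit $S(t)z_0$ is therefore a solution, it inherits \eqref{EU1}-\eqref{EU3}, and it depends continuously on $(t,z_0)$.

Finally, let $z$ be any solution with $z(0)=z_0$. For almost every $t_0>0$ we have $z(t_0)\in\D(A)$. Then $z(t_0+\cdot)$ and
$S(\cdot)z(t_0)$ are strong solutions with the same datum, and they coincide by Lemma~\ref{LIP}.
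Letting $t_0\to0$, we get $z(t)=S(t)z_0$. \qed

\subsection{Proof of Theorems \ref{MAIN} and \ref{CONV}}
We begin with the equilibria. For $m\in\R$, consider the Cauchy problem
$$\px\varphi=M-\theta_g,\quad\px M=-F\cdot\nu,\qquad\varphi(0)=0,\quad M(0)=m.$$
Its solution exists on $[0,1]$ and is analytic in $m$, and it solves \eqref{STAT} if and only if $M(1)=0$.
Since $|M(1)-m|\leq\|F\|_\infty$, the analytic function $m\mapsto M(1)$ has a nonempty bounded set of zeros, necessarily finite.
Thus $\SS$ is finite and nonempty.

Next, $\L$ is a strict Lyapunov functional. It is continuous, and nonincreasing along solutions by \eqref{E}.
If it is constant along a solution, then $\theta=\theta_g$, and the heat equation gives $\px\omega=0$.
As $\omega(0)=0$, the angle does not depend on time, and the solution belongs to $\SS$.

By \eqref{EU1} and \eqref{EU2}, bounded sets have bounded orbits and $S(t)$ is compact for $t>0$.
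A gradient system with these properties and with a bounded set of equilibria has a connected global attractor, equal to the
unstable set of $\SS$ \cite[\S3.8]{HAL}. Moreover, the limit sets of all solutions, and the backward limit sets of
the complete trajectories in $\A$, are connected subsets of $\SS$. Here they must be single points.
Invariance and \eqref{EU2} show that $\A$ is bounded in $\D(A)$, and \eqref{EU2} also upgrades the convergence to the norms
$\|\cdot\|_s$ with $s<2$.

It remains to estimate the dimension. By \eqref{NL2}, the difference of two solutions lying on $\A$ satisfies
$$\|\bar z(t)\|_{7/4}\leq Ct^{-7/8}\|\bar z(0)\|+C\int_0^t(t-t')^{-7/8}\|\bar z(t')\|_{7/4}\,\d t'.$$
The singular Gronwall lemma gives
$$\|S(1)z_1-S(1)z_2\|_{7/4}\leq C\|z_1-z_2\|,\quad\forall z_1,z_2\in\A.$$
Since $\H^{7/4}\Subset\H$, a compact invariant set with this smoothing property has finite fractal dimension \cite{EMZ}. \qed

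\subsection{Proof of Proposition \ref{BACK}}
As $\F$ is analytic, every solution is an analytic function of $t>0$ \cite[\S3.4]{HEN}.
Two solutions that meet at some time agree at all later times, hence for all $t>0$, and by continuity at $t=0$. \qed

\section{Supported Ends}

\noindent
We now keep $\theta=0$ at both ends and replace the other conditions in \eqref{BC} by
\begin{equation}
\label{SUPP}
r(0,t)=0,\qquad r(1,t)=\ell,\qquad0<|\ell|<1,
\end{equation}
each end being either \emph{hinged} ($M=0$) or \emph{clamped} ($\varphi$ prescribed). Angles are taken modulo $2\pi$.
We put $\beta=0$ in all the previous formulas, so that $\eta=\theta$.

The curvature determines $\varphi$ once the mean $\phi=\int_0^1\varphi$ is known. Accordingly, the state is now
$z=(\kappa,y,\theta,\phi)$. The phase space $\M$ is the closed subset of $\H\times(\R/2\pi\mathbb Z)$ defined by
$$\int_0^1\tau\,\d x=\ell,\qquad\l\kappa,y\r=0,$$
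and by the prescribed angles. The second constraint says that $\alpha(1)=0$. Solutions are understood as in Section~2,
with values in $\M$ and with the new boundary conditions.

\begin{theorem}
\label{ALL}
Under these boundary conditions, Theorem~\ref{EU} holds with $\M$ in place of $\H$. On every nonempty sublevel
$\{z\in\M:\L(z)\leq L\}$, the semigroup has a global attractor. It is bounded in $H^2$, has finite fractal dimension, and
coincides with the unstable set of the equilibria in that sublevel.
\end{theorem}

\begin{proof}
We verify the ingredients used in Sections 2, 3 and 5.

\smallskip\noindent
\emph{The equation.} The domain of $A$ is now given by $y=\theta=0$ at both ends, together with $\kappa+\theta=0$ at a hinged end
and $\px y=0$ at a clamped one. There are again six conditions, they decouple in $(\kappa+\theta,y,\theta)$, and
$\l\pxx(\kappa+\theta),y\r=\l\kappa+\theta,\pxx y\r$. So Lemmas \ref{ANA} and \ref{LOR} and facts (a)-(c) are unchanged.
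We add the scalar equation
$$\pt\phi=\l\alpha,\kappa\r,$$
which ensures that $\pt\varphi=\omega$. Its right-hand side is bounded and Lipschitz on bounded sets of $\H$. Hence we can work with
real lifts of $\phi$ on each time interval of unit length.

The tension is the solution of \eqref{TENS} for all $\psi\in H^1$. On $\M$,
$$|\ell|\geq\int_0^1\cos(\varphi-\varphi(0))\,\d x\geq1-\frac12\|\kappa\|^2,$$
so $\|\kappa\|$ is bounded away from zero. Since
$\|\psi\|_\infty\leq\|\px\psi\|+\|\kappa\psi\|/\|\kappa\|$, the problem is uniformly coercive.
Thus $\F$ is analytic where $\kappa\neq0$, and \eqref{NL1}-\eqref{NL2} hold on $\M$.

For $\psi\in H^1$, the computation leading to \eqref{TENS} shows that the difference of the two sides of \eqref{TANG},
multiplied by $\px\psi$ and integrated, equals $\pt\alpha(1)\psi(1)$. The choice $\psi=1$ gives $\pt\alpha(1)=0$, and then
\eqref{TANG} follows. If the datum is in $\M$, we deduce that $v(1)=0$, and that $\omega=0$ at a clamped end.
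So strong solutions stay in $\M$, they solve \eqref{PROB}, and they satisfy \eqref{E}.

\smallskip\noindent
\emph{Density of regular data.} On $\M$, no nonzero vector $q$ satisfies $q\cdot\nu\equiv0$, for otherwise $\tau$ would be
constant and $|\ell|=1$. Hence the differential $\psi\mapsto\int_0^1\psi\nu$ of $\int_0^1\tau$ with respect to $\varphi$ maps
$\C_{\rm cpt}^\infty(0,1)$ onto $\R^2$. The end values of $\varphi$ can be varied independently, and so can $\l\kappa,y\r$, by varying $y$.
The finitely many constraints defining $\M$ thus have independent differentials. These remain independent on a suitable
finite-dimensional subspace of $\D(A)\times\R$. By the implicit function theorem, approximations in $\D(A)\times\R$ of a point of $\M$ can
be corrected along this subspace so as to lie in $\M$.

\smallskip\noindent
\emph{The dissipation integral.} By Remark~\ref{FREE}, we only need a field $p$ satisfying \eqref{MOM}. Take
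$$p=\int_x^1v\,\d x'+q(t),\qquad q(t)=-\int_0^tn(1,t')\,\d t'.$$
Then $\px p=-v$ and $\pt p=F-n$, and we must bound the impulse $q$ of the reaction.
Write $p=b\tau+a\nu$, so that \eqref{AT} holds and $\|b\|_1\leq C(1+|q|)$. For $\psi\in H_0^1$,
$$|\l b\omega,\psi\r|\leq|\l y,\px(b\psi)\r|+|\l\alpha\kappa,b\psi\r|\leq C(1+|q|)\|\psi\|_1.$$
Therefore $\|\pt a\|_{H^{-1}}\leq C(1+|q|)$. The fields $\nu$ arising from a bounded subset of $\M$ form a precompact set in
$\C([0,1])$, whose limit points still satisfy $\int_0^1\tau=\ell$. By the previous step and compactness,
$\|q\cdot\nu\|_{H^{-1}}\geq c|q|$. As $|a-q\cdot\nu|\leq C$, we arrive at
$$|q(t)|\leq C+C\int_0^t|q(t')|\,\d t',$$
and the Gronwall lemma bounds $q$ on $[0,1]$.

\smallskip\noindent
\emph{Conclusion.} The proof of Theorem~\ref{EU} now applies as it stands. If $\L$ is constant along a solution, then $\px\omega=0$ as before.
The motion is a rigid rotation about the origin, which $v(1)=0$ and $\ell\neq0$ force to be at rest. So $\L$ is a strict Lyapunov functional.
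Each sublevel is closed, bounded and positively invariant, and $S(t)$ is compact on it for $t>0$.
This gives the attractor and its structure. Its regularity and dimension are obtained as in the proof of Theorem~\ref{MAIN}.
\end{proof}

The restriction to sublevels cannot be removed.

\begin{proposition}
If both ends are hinged, $f=0$ and $g=0$, the semigroup has no bounded absorbing set in $\M$, and hence no global attractor.
\end{proposition}

\begin{proof}
By Theorem~\ref{ALL}, there is an equilibrium. It satisfies $\pxx\varphi+n\cdot\nu=0$ with a constant vector $n$, together with
$\px\varphi(0)=\px\varphi(1)=0$, and $\px\varphi\not\equiv0$. Extend $\varphi$ to an even $2$-periodic function. For every integer $k\geq1$,
the angle $\varphi(kx)$ defines an equilibrium in $\M$, with contact force $k^2n$ and curvature of norm $k\|\px\varphi\|$.
So the set of equilibria is unbounded.
\end{proof}

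\end{document}
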